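\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Irreducibility of $\Delta_{mk,m}$]{Irreducibility of polynomials defining parabolic parameters of period $4$ and of higher periods}
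\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parabolic parameters of the family $z\mapsto z^2+c$ are the roots of the delta factors $\Delta_{mk,m}$, where $m$ is the period and $k$ is the order of the multiplier. Morton and Vivaldi conjectured that these polynomials are irreducible, and this is known for $m\le 3$. We prove the conjecture for $m=4$ and every $k$. For every $m\ge5$, we prove it whenever $\varphi(k)>1000\,m\,2^m$. More precisely, the $m$-th multiplier polynomial stays irreducible over every CM field at all but at most $1000\,m\,2^m$ nontrivial roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the Galois action on the parameters $c$ for which $f_c(z)=z^2+c$ has a parabolic cycle, that is, a cycle whose multiplier is a root of unity.

Over $\overline{\Q(c)}$, the map $f_c$ has $2\nu(m)$ points of exact period $m$, where $\nu(m)=\sum_{d\mid m}2^{d-1}\mu(m/d)$. The $m$-th \emph{multiplier polynomial} is
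\[
\delta_m(x,c)=\prod_{O}\bigl(x-\lambda(O)\bigr)\in\Z[x,c].
\]
Here $O$ runs over the cycles of exact period $m$, and $\lambda(O)=(f_c^{\circ m})'(z)$ for $z\in O$. For $k\ge2$, the \emph{delta factor} $\Delta_{mk,m}$ is given, up to sign, by
\begin{equation}\label{eq:Delta}
\Delta_{mk,m}(c)=\prod_{\zeta\text{ of order }k}\delta_m(\zeta,c).
\end{equation}
Its degree is $\nu(m)\varphi(k)$, where $\varphi$ is Euler's function. The remaining delta factors $\Delta_{n,n}$ are determined by the relation $\delta_n(1,c)=\prod_{m\mid n}\Delta_{n,m}(c)$. The roots of $\Delta_{mk,m}$ are the parameters with a cycle of exact period $m$ whose multiplier has order $k$.

The following conjecture also appears in \cite[Exercise 4.12]{Sil07}.

\begin{conj}[Morton--Vivaldi \cite{MV95}]\label{conj}
For all $m,k\ge1$, the polynomial $\Delta_{mk,m}$ is irreducible over $\Q$.
\end{conj}

Morton and Vivaldi settled the periods $1$ and $2$. Koizumi, Murakami, Sano and Takehira \cite{KMST25} settled the period $3$, and in fact proved that $\Delta_{3k,3}$ is irreducible over $\Q(\zeta_\ell)$ when $(k,\ell)=1$. For larger periods, they showed that irreducibility of $\Delta_{mk,m}(C/4)$ modulo a prime $p\nmid k$ implies irreducibility of all the $\Delta_{mkp^e,m}$, and they found such primes by computer for $m=4,5,6$.

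We prove two theorems. The first one settles the period $4$.

\begin{thm}\label{thm:four}
For all coprime positive integers $k$ and $\ell$, the polynomial $\Delta_{4k,4}$ is irreducible over $\Q(\zeta_\ell)$. Moreover, for every root of unity $\zeta\ne1$, the Galois group of $\delta_4(\zeta,c)$ over $\Q(\zeta)$ is $A_6$ or $S_6$.
\end{thm}

The second one covers all the remaining periods. Let $\Qcm\subset\C$ be the compositum of all CM fields. It contains the maximal abelian extension $\Qab$ of $\Q$.

\begin{thm}\label{thm:all}
Let $m\ge5$. There are at most $1000\,m\,2^m$ roots of unity $\zeta\neq1$ for which $\delta_m(\zeta,c)$ is reducible over $\Qcm$. In particular, if
\[
\varphi(k)>1000\,m\,2^m,
\]
then $\Delta_{mk,m}$ is irreducible over $\Q(\zeta_\ell)$ for every $\ell$ coprime to $k$.
\end{thm}

The theorem bounds the sum of $\varphi(k)$ over all the exceptional $k\ge2$. Hence the exceptions are sparse even below the threshold. There are at least $D$ delta factors of degree at most $D$, and we obtain the following power saving.

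\begin{cor}\label{cor:count}
The following estimates hold with absolute implied constants.
\begin{enumerate}
\item For each $m$, the number of $k$ such that $\Delta_{mk,m}$ is reducible over $\Q$ is $O(\sqrt{m\,2^m})$.
\item For $D\ge2$, the number of reducible delta factors of degree at most $D$ is $O((D\log D)^{1/3})$.
\end{enumerate}
\end{cor}

\begin{rem}
Dvornicich and Zannier \cite[Corollary 1]{DZ07} proved that if $F(x^d,y)$ is irreducible over $\Qab$ for all $d\ge1$, then $F(\zeta,y)$ is irreducible over $\Qab$ for all but finitely many roots of unity $\zeta$. The polynomial $\delta_m$ satisfies this hypothesis, because its curve is geometrically irreducible and unramified over $x=0$. So mere finiteness of the exceptions over $\Qab$, for fixed $m$, is a consequence of their theorem. What is new in Theorem \ref{thm:all} is the explicit bound, which is linear in $\deg_c\delta_m$ up to a logarithm, and the passage to $\Qcm$. Our proof does not use \cite{DZ07}.

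We do not prove Conjecture \ref{conj} in full. For each $m\ge5$, an explicit finite set of values of $k$, including $k=1$, is left undecided.
\end{rem}

The proof of Theorem \ref{thm:four} is $2$-adic. Eisenstein arguments at $2$ are familiar from the study of postcritically finite parameters \cite{BEK18}.

For Theorem \ref{thm:all}, we start from the fact that complex conjugation is central in $\Gal(\Qcm/\Q)$. This fact was used for the period $3$ in \cite[Section 4]{KMST25}, and for postcritically finite parameters in \cite{San26}. We turn factorizations of $\delta_m(\zeta,c)$ into a divisor on a fibre product of two multiplier curves. All Galois conjugates of this divisor are biased towards a fixed real locus, and the arithmetic Hodge index theorem limits the size of the bias. The conflict between reality and equidistribution goes back to Zhang \cite{Zha98}. Our use of Dirichlet energy follows Bost \cite{Bos99} and Favre--Rivera-Letelier \cite{FRL06}.

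\subsection*{Organization of this paper}
Section \ref{sec:prelim} collects the dynamical input and describes the ramification of the multiplier curve. In Section \ref{sec:roots}, we locate the complex and $2$-adic roots of a sextic $\Gamma_\zeta$ which governs the period $4$. Theorem \ref{thm:four} is proved in Section \ref{sec:four}. Section \ref{sec:higher}, which depends only on Section \ref{sec:prelim} until its last paragraph, contains the proofs of Theorem \ref{thm:all} and Corollary \ref{cor:count}.

\section{Preliminaries}\label{sec:prelim}

We regard $\Qbar$ as a subfield of $\C$, and we write $\nu=\nu(m)$.

\subsection{Basic facts on dynamics and delta factors}

We use the following known results.

\begin{prop}\label{prop:facts}
Let $m\ge1$.
\begin{enumerate}
\item The polynomial $\delta_m(x,C/4)$ lies in $\Z[x,C]$. Up to sign, it is monic of degree $\nu$ in $C$ \textup{(\cite{Hug21,MST24})}.
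\item The polynomial $\delta_m(x,c)$ is irreducible over $\C$ \textup{(\cite[Corollary 1]{Mor96})}.
\item The polynomials $\delta_n(1,c)$ are separable \textup{(\cite[Proposition 3.2]{MV95})}. Hence $\delta_m(\zeta,c)$ has $\nu$ distinct roots for every root of unity $\zeta$.
\item Suppose that $f_c$ has a parabolic cycle, of period $m'$ and with multiplier of order $q$. Then it has no other parabolic cycle. Each point of the cycle has multiplicity $q+1$ as a fixed point of $f_c^{\circ m'qj}$ for all $j\ge1$. Moreover, $|c|\le2$, and all periodic points satisfy $|z|\le2$ \textup{(cf.\ \cite[Sections 9 and 10]{Mil06})}.
\item Suppose that $f_{c_0}$ has a cycle whose multiplier $\lambda_0$ satisfies $|\lambda_0|\le1$ and $\lambda_0\ne1$. Then the multiplier $\lambda(c)$ of its analytic continuation satisfies $\lambda'(c_0)\ne0$ \textup{(\cite{DH85}; for $|\lambda_0|=1$ see also \cite[Corollary 2.1]{Lev09})}.
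\end{enumerate}
\end{prop}

\begin{lem}\label{lem:criterion}
Let $k\ge2$ and $(k,\ell)=1$. If $\delta_m(\zeta,c)$ is irreducible over $\Qab$ for a root of unity $\zeta$ of order $k$, then $\Delta_{mk,m}$ is irreducible over $\Q(\zeta_\ell)$.
\end{lem}

\begin{proof}
The group $\Gal(\Qbar/\Q(\zeta_\ell))$ permutes the factors in \eqref{eq:Delta} transitively. Its subgroup $\Gal(\Qbar/\Qab)$ permutes the roots of $\delta_m(\zeta,c)$ transitively. Since $\Delta_{mk,m}$ is separable, it is irreducible.
\end{proof}

\subsection{Multiplier curves}

\begin{dfn}
Let $X$ be the smooth projective model over $\Q$ of the \emph{multiplier curve} $\delta_m(x,c)=0$.
\end{dfn}

The curve $X$ is geometrically irreducible. The functions $x$ and $c$ on $X$ have degrees $\nu$ and $2\nu/m$. They have the same set of poles, since each is integral over the ring generated by the other. For a root of unity $\zeta$, Proposition \ref{prop:facts} (3) shows that $c$ maps the fibre $x^{-1}(\zeta)$ bijectively onto the roots of $\delta_m(\zeta,c)$.

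\begin{lem}\label{lem:ram}
The map $x\colon X(\C)\to\PP^1(\C)$ is unramified over the closed unit disc. It has at most $2\nu$ critical points over $\C$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $P\in X(\C)$ with $x(P)\ne\infty$, and let $e$ be the ramification index of $c$ at $P$. For $c$ close to $c(P)$, the $e$ points near $P$ give $e$ distinct cycles of period $m$. They are permuted transitively by the local monodromy, so they converge to a single cycle of $f_{c(P)}$, of some period $m'\mid m$. Each point of the limit cycle is a fixed point of $f_{c(P)}^{\circ m}$ with derivative $x(P)$ and multiplicity at least $em/m'$.

If $x(P)\ne1$, this fixed point is simple, so $e=1$ and $m'=m$. Then $c$ is a local coordinate at $P$. If in addition $|x(P)|\le1$, then $x$ is unramified at $P$ by Proposition \ref{prop:facts} (5). The fibre $x^{-1}(1)$ consists of $\nu$ points, so $x$ is unramified there too.

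If $x(P)=1$, then $em/m'\le m/m'+1$ by Proposition \ref{prop:facts} (4), so $e\le2$. Thus $c$ has at most $\nu$ critical points over $\C$, counted with multiplicity. Write $N_c$ for this number and $N_x$ for the corresponding number for $x$. If $s$ is the number of poles, the equality $\deg(dx)=\deg(dc)$ reads
\[
N_x-\nu-s=N_c-2\nu/m-s .
\]
Hence $N_x\le2\nu$.
\end{proof}

We now turn to $m=4$, where $\nu=6$. Put $C=4c$. The affine multiplier curve is normalized by $\mathbb{A}^1\setminus\{0\}$ via
\begin{equation}\label{eq:param}
x=-t^4-2t^3-4t^2-6t+5+8t^{-1}+16t^{-2},\qquad C=-t^2-3-4t^{-1};
\end{equation}
see \cite{GF95} and \cite[Section 2.2]{KMST25}.

\begin{dfn}
For a root of unity $\zeta$, we put
\begin{align*}
\Gamma_\zeta(t)&=t^6+2t^5+4t^4+6t^3+(\zeta-5)t^2-8t-16\\
&=(t+2)(t^2+4)(t^3-2)+(\zeta-1)t^2 .
\end{align*}
\end{dfn}

The roots of $\Gamma_\zeta$ form the fibre $x^{-1}(\zeta)$. Therefore \eqref{eq:param} gives a $\Gal(\Qbar/\Q(\zeta))$-equivariant bijection from the roots of $\Gamma_\zeta$ to those of $\delta_4(\zeta,c)$.

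\section{Distribution of roots of $\Gamma_\zeta$}\label{sec:roots}

In this section, $\zeta$ is a root of unity of order $k\ge2$.

\begin{lem}\label{lem:complex}
Every complex root of $\Gamma_\zeta$ satisfies $|t|<5/2$.
\end{lem}

\begin{proof}
For $|t|\ge5/2$ we have
\[
|(t+2)(t^2+4)(t^3-2)|\ge\tfrac12\cdot\tfrac9{25}|t|^2\cdot13>2|t|^2\ge|(\zeta-1)t^2|.\qedhere
\]
\end{proof}

Fix an embedding $\Qbar\to\Qbar_2$, and let $v$ be the valuation with $v(2)=1$. Put $F=\Q_2(\zeta)$ and $\varepsilon=v(\zeta-1)\in[0,1]$. If $k$ is a power of $2$, then $\zeta-1$ is a uniformizer of $F$. Otherwise $\varepsilon=0$. In both cases $v(\zeta-5)=\varepsilon$.

\begin{lem}\label{lem:quartic}
We have $\Gamma_\zeta=Q_2Q_4$ with monic $Q_2,Q_4\in F[t]$ of degrees $2$ and $4$. The roots of $Q_2$ have valuation $2-\varepsilon/2\ge3/2$, and those of $Q_4$ have valuation $\varepsilon/4$. The polynomial $Q_4$ is irreducible over $F$.
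\end{lem}

\begin{proof}
The Newton polygon of $\Gamma_\zeta$ has vertices $(0,4)$, $(2,\varepsilon)$ and $(6,0)$. This gives the factorization and the valuations. If $k$ is a power of $2$, it also shows that $Q_4$ is an Eisenstein polynomial.

Otherwise, write $\zeta=\eta^4\xi$ with $\eta,\xi\in F$, where $\eta\ne1$ has odd order and $\xi$ has $2$-power order. Then $t_0=1+\eta$ is a unit. Modulo the maximal ideal, we have $Q_2\equiv t^2$ and $Q_4\equiv t^4+1+\zeta\equiv(t-t_0)^4$. Modulo $4$, we have
\begin{align*}
t_0^{-2}\Gamma_\zeta(t_0)&\equiv t_0^4+2t_0(t_0^2+1)+\zeta-1\\
&\equiv(1+2\eta^2+\eta^4)+(2\eta^2+2\eta^3)+\zeta-1
\equiv\eta^3\bigl(2+\eta(1+\xi)\bigr).
\end{align*}
If $\xi=\pm1$, then $F/\Q_2$ is unramified and the last expression has valuation $1$. If $\xi\ne\pm1$, then $1+\xi$ is a uniformizer of $F$, of valuation less than $1$. In each case $\Gamma_\zeta(t_0)$ is a uniformizer. Since $Q_2(t_0)$ is a unit, $Q_4(t+t_0)$ is an Eisenstein polynomial.
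\end{proof}

\begin{lem}\label{lem:third}
There are roots $\alpha,\alpha'$ of $Q_4$ with $v(\alpha-\alpha')=1/3$.
\end{lem}

\begin{proof}
Let $\alpha$ be a root of $Q_4$, and put $a=v(\alpha)\in[0,1/4]$. Write $\Gamma_\zeta(\alpha+y)=p_1y+\dots+p_5y^5+y^6$. Eliminating $\zeta$ by means of $\Gamma_\zeta(\alpha)=0$, we find
\begin{align*}
p_1&=6\alpha^2(\alpha^2+1)+4\alpha^5+8\alpha^3+8+32\alpha^{-1},\\
p_2&=14\alpha^4+18\alpha^3+20\alpha^2+12\alpha+8\alpha^{-1}+16\alpha^{-2},\\
p_3&=20\alpha^3+20\alpha^2+16\alpha+6,\qquad
p_4=15\alpha^2+10\alpha+4,\qquad p_5=6\alpha+2 .
\end{align*}
The equation $\alpha^{-2}\Gamma_\zeta(\alpha)=0$ gives $(\alpha^2+1)^2\equiv\zeta\pmod 2$, so $\alpha^2+1$ is a unit. Hence
\[
v(p_1)=1+2a,\quad v(p_2)\ge1+2a,\quad v(p_3)=1,\quad v(p_4)=2a,\quad v(p_5)\ge1 .
\]
Since $2a+1/3<1$ and $a<1/3$, the segment from $(1,1+2a)$ to $(4,2a)$ is an edge of the Newton polygon. So $\Gamma_\zeta$ has a root $\alpha'$ with $v(\alpha'-\alpha)=1/3$. It has valuation $a$, and is therefore a root of $Q_4$.
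\end{proof}

\section{Irreducibility of the delta factors for period $4$}\label{sec:four}

\begin{prop}\label{prop:A6}
For every root of unity $\zeta\ne1$, the Galois group $G$ of $\Gamma_\zeta$ over $\Q(\zeta)$ contains $A_6$.
\end{prop}

\begin{proof}
Suppose that $\Gamma_\zeta$ is reducible over $\Q(\zeta)$. Then it has a monic factor $R\in\Z[\zeta][t]$ of degree $d\in\{1,2,3\}$. At every place above $2$, Lemma \ref{lem:quartic} shows that $R$ divides $Q_2$, so that $v(R(0))\ge3d/2$. As $R(0)$ is a nonzero algebraic integer, we get
\[
|N_{\Q(\zeta)/\Q}R(0)|\ge 2^{3d\varphi(k)/2},
\]
where $k$ is the order of $\zeta$. By Lemma \ref{lem:complex}, applied to all conjugates of $\zeta$, the same norm has absolute value less than $(5/2)^{d\varphi(k)}$. This is impossible, because $5/2<2^{3/2}$. Thus $G$ is transitive.

Let $H\subset G$ be the Galois group of $Q_2Q_4$ over $F$. The ramification index of $F/\Q_2$ is a power of $2$. So Lemmas \ref{lem:quartic} and \ref{lem:third} show that $H$ acts on the roots of $Q_4$ through a transitive group of order divisible by $3$. Such a group contains $A_4$. If $h\in H$ induces a $3$-cycle on these roots, then $h^4$ induces the same $3$-cycle and fixes the roots of $Q_2$. Hence $G$ contains the alternating group on a set of four roots.

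The $G$-translates of this set cover all six roots, and any two of them share at least two roots. The corresponding alternating groups therefore generate $A_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\zeta$ have order $k\ge2$. The assertion on the Galois group is Proposition \ref{prop:A6}. Since $A_6$ is perfect, the Galois group over $\Qab$ still contains $A_6$. So $\delta_4(\zeta,c)$ is irreducible over $\Qab$, and Lemma \ref{lem:criterion} applies.

It remains to treat $k=1$. The roots $t=-2$ and $t=\pm2i$ of $\Gamma_1$ give $C=-5$ and $C=1\pm2i$, which belong to $\Delta_{4,2}$ and $\Delta_{4,1}$. So the roots of $\Delta_{4,4}$ are given by $C=-3-3t^2$ with $t^3=2$. None of them lies in $\Qab$, so the cubic $\Delta_{4,4}$ is irreducible over $\Qab$.
\end{proof}

\section{Higher periods}\label{sec:higher}

Throughout this section, $m\ge5$, and $K\subset\C$ is a totally imaginary finite Galois extension of $\Q$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q_v$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. Then $\sum_{v\mid\infty}n_v=1$, and $\sum_vn_v\log|a|_v=0$ for $a\in K^\times$. For each infinite $v$, we fix $\sigma_v\in\Gal(\Qbar/\Q)$ such that $|a|_v=|\sigma_v(a)|$ on $K$.

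\subsection{An energy inequality}

Let $Y$ be a smooth projective geometrically irreducible curve over $\Q$, with a nonconstant morphism $x\colon Y\to\PP^1$ over $\Q$. For finite $v$, let $Y_v$ be the Berkovich space of $Y$ over $K_v$. For infinite $v$, let $Y_v=Y(\C)$, in which a point $P\in Y(K)$ is placed at $\sigma_v(P)$.

\begin{dfn}
Let $P\in Y(K)$ with $x(P)\ne\infty$. A number $r>0$ is \emph{admissible} for $P$ at $v$ if $x$ has an analytic inverse branch through $P$ on the open disc $|x-x(P)|_v<r$. A \emph{system of radii} for $P$ is a family $(r_v)_v$ of admissible numbers such that $r_v\in|K^\times|_v$ for finite $v$, and $r_v=1$ for almost all $v$. Its \emph{discs} are the images $U_v\subset Y_v$ of the inverse branches. Its \emph{cost} is $\sum_vn_v\log(1/r_v)$.
\end{dfn}

For a real Lipschitz function $u$ on $Y(\C)$, we write
\[
\calE(u)=\frac1{2\pi}\int_{Y(\C)}|\nabla u|^2 .
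\]
This integral does not depend on the conformal metric used to compute it.

\begin{prop}\label{prop:hodge}
Let $P_1,\dots,P_s\in Y(K)$ carry systems of radii $(r_{i,v})_v$, with discs $U_{i,v}$ and costs $\kappa_i$. Assume that $U_{1,v},\dots,U_{s,v}$ are pairwise disjoint for every $v$. Let $w_1,\dots,w_s\in\Q$ have sum zero, and let $u$ be a real Lipschitz function on $Y(\C)$. For $v\mid\infty$, let $u_{i,v}$ be the mean value of $u$ on the boundary circle of $U_{i,v}$, in the coordinate $x$. Then
\[
\Bigl(\sum_{v\mid\infty}n_v\sum_iw_iu_{i,v}\Bigr)^2\le\calE(u)\sum_iw_i^2\kappa_i .
\]
\end{prop}

\begin{proof}
We work with integrable adelic $\Q$-divisors $\overline D=(D,(g_{D,v})_v)$ on $Y_K$. The canonical section of $\calO(D)$ has norm $e^{-g_{D,v}}$, and intersection numbers and heights are divided by $[K:\Q]$. We use two results. The first is the arithmetic Hodge index theorem of Faltings and Hriljac, in the adelic form of \cite[Theorem 1.3]{YZ17}: if $\deg D=0$, then $\overline D{}^2\le0$. The second is the formula of \cite{CT09},
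\begin{equation}\label{eq:CT}
\overline D\cdot\overline{D'}=\hgt_{\overline{D'}}(D)+\sum_vn_v\int_{Y_v}g_{D,v}\,c_1(\overline{D'})_v .
\end{equation}

By approximation, we may assume that $u$ is smooth and that the archimedean inverse branches extend beyond the closed discs. Put
\[
g_{i,v}=\log\frac{r_{i,v}}{|x-x(P_i)|_v}\ \text{ on }U_{i,v},\qquad g_{i,v}=0\ \text{ outside }U_{i,v}.
\]
For almost all $v$, the disc $U_{i,v}$ is the residue class of $P_i$ in a fixed model, and $g_{i,v}$ is the Green function of the closure of $P_i$. At the other finite places, $g_{i,v}$ is piecewise affine with rational slopes and break points, so it also comes from a model. At the infinite places, it defines a continuous metric whose curvature is the uniform probability measure on $\partial U_{i,v}$. Thus $\overline P_i=(P_i,(g_{i,v})_v)$ is an integrable adelic divisor, and $c_1(\overline P_i)_v$ is supported on $\partial U_{i,v}$ for every $v$.

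The function $g_{i,v}$ vanishes on $\partial U_{j,v}$ for all $j$, and at $P_j$ for $j\ne i$. Hence \eqref{eq:CT} gives $\overline P_i\cdot\overline P_j=0$ for $i\ne j$, and $\overline P_i{}^2=\hgt_{\overline P_i}(P_i)$. The canonical section of $\calO(P_i)$ divided by $x-x(P_i)$ has norm $1/r_{i,v}$ at $P_i$. Therefore $\overline P_i{}^2=-\kappa_i$.

Let $\overline E$ be the zero divisor, with Green function $u$ at the infinite places and $0$ at the finite places. Then $\overline E\cdot\overline P_i=\sum_{v\mid\infty}n_vu_{i,v}$ and $\overline E{}^2=-\calE(u)$. For every $t\in\Q$, the Hodge index theorem gives
\[
0\ge\Bigl(\sum_iw_i\overline P_i+t\overline E\Bigr)^2=-\sum_iw_i^2\kappa_i+2t\sum_{v\mid\infty}n_v\sum_iw_iu_{i,v}-t^2\calE(u).
\]
So the discriminant of this polynomial in $t$ is nonpositive, which is the claim.
\end{proof}

\subsection{Inverse branches of the multiplier}

The next lemma bounds the admissible radii on $X$ at all places in terms of a single algebraic integer. This number will disappear from the cost by the product formula.

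\begin{lem}\label{lem:radii}
Let $\zeta\ne1$ be a root of unity, and let $P\in X(\Qbar)$ with $x(P)=\zeta$. There is a nonzero algebraic integer $J_P$ such that the following hold for all sufficiently large $K$.
\begin{enumerate}
\item For finite $v$, the number $|J_P|_v^2$ is admissible for $P$.
\item For infinite $v$, we have $|J_P|_v\le20^m$, and $|J_P|_v^2/(243\cdot5^{5m})$ is admissible for $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c_0=c(P)$, and let $z_0,\dots,z_{m-1}$ be the cycle of $f_{c_0}$ with multiplier $\zeta$. Consider
\[
\Psi(z,c)=(\Psi_1,\Psi_2)=\bigl(f_c^{\circ m}(z)-z,\ (f_c^{\circ m})'(z)-\zeta\bigr).
\]
Suppose that $\Psi(z,c)=(0,x-\zeta)$ has an analytic solution $(z(x),c(x))$ on a disc about $\zeta$, with initial value $(z_0,c_0)$. Near $\zeta$, the point $z(x)$ has exact period $m$, so $\delta_m(x,c(x))$ vanishes identically. The map $x\mapsto(x,c(x))$ lifts to the normalization $X$, and the lift is an inverse branch through $P$. It therefore suffices to construct such solutions.

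The Jacobian of $\Psi$ at $(z_0,c_0)$ is $J_0=(\zeta-1)\lambda'(c_0)$, where $\lambda(c)$ is the multiplier of the continued cycle. It is nonzero by Proposition \ref{prop:facts} (5). Substitute
\[
z=y+\omega/2,\qquad c=\omega/2-\omega^2/4,
\]
and choose a preimage $(y_0,\omega_0)$ of $(z_0,c_0)$. The map $f_c$ becomes $y\mapsto y^2+\omega y$, so $\Psi$ becomes a pair of polynomials in $\Z[\zeta][y,\omega]$. Since $4c_0$ is an algebraic integer, so are $\omega_0$ and $y_0$. Define $J_P=J$ to be the Jacobian in these coordinates:
\[
J=\frac{1-\omega_0}{2}\,J_0 .
\]
This is an algebraic integer. It is nonzero because $(1-\omega_0)^2=1-4c_0$, and the only parabolic cycle of $f_{1/4}$ is a fixed point. Let $K$ contain $\zeta$, $y_0$ and $\omega_0$.

(1) Write $\Psi((y_0,\omega_0)+\mathbf y)=M\mathbf y+R(\mathbf y)$, where $M$ is a matrix over $\calO_K$ with determinant $J$, and $R$ has coefficients in $\calO_K$ and only terms of degree at least $2$. Put $\mathbf y=J\mathbf w$ and $x-\zeta=J^2t$. The equation becomes
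\[
\mathbf w=\adj(M)\bigl((0,t)-J^{-2}R(J\mathbf w)\bigr).
\]
Its coefficients are integral, so iteration gives a solution $\mathbf w\in(t\calO_K[[t]])^2$. This solution converges for $|t|_v<1$.

(2) After applying $\sigma_v$, we may assume that $|\cdot|_v$ is the usual absolute value. We have $|c_0|\le2$ and $|z_i|\le2$, and hence $|J|\le\frac32|J_0|$. The derivative $\dot z_i$ of the continued periodic point satisfies
\[
|(1-\zeta)\dot z_i|=|\partial_cf_c^{\circ m}(z_i)|_{c=c_0}\le1+4+\dots+4^{m-1}<4^m/3 .
\]
Differentiating $\lambda=\prod_i2z_i$ gives $|J_0|\le m\,16^m/6$. Thus $|J|\le m\,16^m/4\le20^m$.

Put $\eta=5^{-m}$, and suppose that $|z-z_0|\le\eta$ and $|c-c_0|\le\eta$. The numbers $\epsilon_i=|f_c^{\circ i}(z)-z_i|$, where $z_m=z_0$, satisfy $\epsilon_{i+1}\le\epsilon_i(4+\epsilon_i)+\eta$. By induction, $\epsilon_i\le(5^{i+1}-1)\eta/4$ for $0\le i\le m$. Consequently $|\Psi_1|<3/2$ and $|\Psi_2|\le(9/2)^m+1<5^m$. So
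\[
\Theta(\mathbf y)=\bigl(\tfrac23\Psi_1,\ 5^{-m}\Psi_2\bigr)\bigl((z_0,c_0)+\eta\mathbf y\bigr)
\]
maps the unit bidisc into itself and fixes $0$. Its differential $L$ at $0$ has determinant $j=\frac23\,5^{-3m}J_0$.

We use the maximum norm on $\C^2$. Cauchy's estimate gives $\|L\|\le1$, and $\|D\Theta(\mathbf y)\|\le2$ for $\|\mathbf y\|\le1/2$. By the Schwarz lemma, $\|D\Theta(\mathbf y)-L\|\le6\|\mathbf y\|$ for such $\mathbf y$. Also
\[
|j|\le1,\qquad\|L^{-1}\|\le2/|j|,\qquad\|L^{-1}(0,t)\|\le|t|/|j| .
\]
Hence, for $|t|<|j|^2/48$, the map $\mathbf y\mapsto\mathbf y-L^{-1}(\Theta(\mathbf y)-(0,t))$ sends the ball $\|\mathbf y\|\le|j|/24$ into itself and is a contraction of ratio $1/2$. Its fixed point depends holomorphically on $t$. Since $x-\zeta=5^mt$, we obtain the admissible radius
\[
\frac{5^m|j|^2}{48}=\frac{|J_0|^2}{108\cdot5^{5m}}\ge\frac{|J|^2}{243\cdot5^{5m}}.\qedhere
\]
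\end{proof}

\subsection{A fibre product and test functions}

\begin{dfn}
Let $Z=\{(P,Q)\in X\times X\mid x(Q)=1/x(P)\}$, where the equality is taken in $\PP^1$. We equip this curve over $\Q$ with the function $x(P,Q)=x(P)$.
\end{dfn}

\begin{lem}\label{lem:Z}
The curve $Z$ is smooth and geometrically irreducible.
\end{lem}

\begin{proof}
It is the fibre product of the two maps $x$ and $1/x$ from $X$ to $\PP^1$. By Lemma \ref{lem:ram}, their branch loci are disjoint, so $Z$ is smooth. The intersection of their Galois closures over $\C(x)$ is everywhere unramified, and hence equals $\C(x)$. The two function fields are therefore linearly disjoint.
\end{proof}

We write $\bar P$ for the complex conjugate of $P\in X(\C)$.

\begin{lem}\label{lem:test}
There are real Lipschitz functions $u_X$, $u_Z$, $u_0$ on $X(\C)$, $Z(\C)$, $\PP^1(\C)$ with the following properties.
\begin{enumerate}
\item We have $\calE(u_X)=\calE(u_Z)=2\nu$ and $\calE(u_0)\le2$.
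\item Let $(P,Q)\in Z(\C)$ with $|x(P)|=1$. Then $u_Z(P,Q)=u_X(P)$ if $Q=\bar P$, and $u_Z(P,Q)=0$ otherwise.
\item For $|\xi|=1$ we have $u_0(\xi)=\nu^{-1}\sum_{x(P)=\xi}u_X(P)$. The mean value of $u_0$ on the unit circle is $1/\pi$.
\item On every disc in $\C$, the function $u_0$ and the compositions of $u_X$ and $u_Z$ with inverse branches of $x$ are $4$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the eight sectors $V_j=\{\xi\in\C^\times\mid j\pi/4<\arg\xi<(j+1)\pi/4\}$, where $0\le j\le7$, and the function
\[
h(\xi)=\min(|\xi|,|\xi|^{-1})^4\,|\sin(4\arg\xi)| .
\]
It vanishes on the boundaries of the sectors, including $0$ and $\infty$. On each sector, $|\nabla h|$ equals $4|\xi|^3$ inside the unit circle and $4|\xi|^{-5}$ outside. Hence $h$ is $4$-Lipschitz, and
\[
\frac1{2\pi}\int_{V_j}|\nabla h|^2=\frac12,\qquad
\frac1{2\pi}\int_{j\pi/4}^{(j+1)\pi/4}h(e^{i\vartheta})\,d\vartheta=\frac1{4\pi}.
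\]

By the Riemann--Hurwitz formula, a component of $x^{-1}(V_j)\subset X(\C)$ of degree $d\ge2$ contains at least $d-1\ge d/2$ critical points, counted with multiplicity. The degrees of all components over the eight sectors add up to $8\nu$. By Lemma \ref{lem:ram}, at least $4\nu$ of the components have degree one. Choose exactly $4\nu$ of them, and suppose that $G_j\le\nu$ of the chosen ones lie over $V_j$.

Each chosen component is the image of an inverse branch $\beta\colon V_j\to X(\C)$. The sector $V_j$ is invariant under $\xi\mapsto1/\bar\xi$. Therefore
\[
\widetilde\beta(\xi)=\Bigl(\beta(\xi),\ \overline{\beta(1/\bar\xi)}\Bigr)
\]
is a holomorphic inverse branch of $x\colon Z(\C)\to\PP^1(\C)$ on $V_j$. For $|\xi|=1$, it equals $(\beta(\xi),\overline{\beta(\xi)})$.

Let $u_X$ be $h\circ x$ on the images of the $\beta$, and $0$ elsewhere. Let $u_Z$ be $h\circ x$ on the images of the $\widetilde\beta$, and $0$ elsewhere. Let $u_0$ be $(G_j/\nu)h$ on the closure of $V_j$. These functions are Lipschitz because $h$ vanishes on $\partial V_j$. Since $\sum_jG_j=4\nu$, we have $\calE(u_0)=\frac12\sum_j(G_j/\nu)^2\le2$. The other assertions follow directly from the construction.
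\end{proof}

\subsection{Counting the exceptional roots of unity}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $N_0=1000\,m\,2^m$. The set of roots of unity $\zeta\ne1$ for which $\delta_m(\zeta,c)$ is reducible over $\Qcm$ is Galois stable. So the second assertion follows from the first and Lemma \ref{lem:criterion}.

Suppose that the first assertion fails. Then this set has a finite Galois stable subset $\Sigma$ with $N=\#\Sigma>N_0$. Take $K$ so large that all points of $X$ over $\Sigma$ are rational over $K$ and satisfy Lemma \ref{lem:radii}.

\smallskip
\emph{Step 1: weights.}
For each $\zeta\in\Sigma$, choose a nonempty proper subset $S_\zeta$ of the fibre $x^{-1}(\zeta)\subset X(K)$ which is stable under $\Gal(\Qbar/\Qcm)$. Put $\theta_\zeta=\#S_\zeta/\nu$. On this fibre, let $e(P)=1-\theta_\zeta$ for $P\in S_\zeta$, and $e(P)=-\theta_\zeta$ otherwise. Then $e$ has sum zero on the fibre, and the sum of $e^2$ is $s_\zeta=\nu\theta_\zeta(1-\theta_\zeta)$.

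If $(P,Q)\in Z(K)$ lies over $\zeta$, then $P$ and $\bar Q$ both lie over $\zeta$. So we can define weights on the fibres of $X$ and $Z$ over $\zeta$ by
\[
a(P)=\frac{(1-2\theta_\zeta)\,e(P)}{s_\zeta},\qquad b(P,Q)=\frac{e(P)\,e(\bar Q)}{s_\zeta}.
\]
We have $s_\zeta\ge1-1/\nu\ge(1-2\theta_\zeta)^2$. Hence, on each fibre,
\begin{equation}\label{eq:weights}
\sum a=\sum b=0,\qquad\sum a^2\le1,\qquad\sum b^2=1 .
\end{equation}
Moreover, the identity $e^2=(1-2\theta_\zeta)e+\theta_\zeta(1-\theta_\zeta)$ gives
\begin{equation}\label{eq:bias}
e(P)^2/s_\zeta-a(P)=1/\nu .
\end{equation}

Let $\iota$ denote complex conjugation, and let $\sigma\in\Gal(\Qbar/\Q)$. By Lemma \ref{lem:test} (2), the value $u_Z(\sigma P,\sigma Q)$ is zero unless $Q=\sigma^{-1}\iota\sigma P$, in which case it equals $u_X(\sigma P)$. For this $Q$ we have $\bar Q=\iota\sigma^{-1}\iota\sigma P$. The automorphism $\iota\sigma^{-1}\iota\sigma$ is trivial on $\Qcm$, so $e(\bar Q)=e(P)$. Summing over all points above $\Sigma$, and using \eqref{eq:bias} and Lemma \ref{lem:test} (3), we obtain
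\begin{equation}\label{eq:key}
\sum_{(P,Q)}b(P,Q)\,u_Z(\sigma P,\sigma Q)-\sum_Pa(P)\,u_X(\sigma P)=\frac1\nu\sum_Pu_X(\sigma P)=\sum_{\zeta\in\Sigma}u_0(\zeta).
\end{equation}
The right-hand side does not depend on $\sigma$. We denote it by $T$.

\smallskip
\emph{Step 2: radii.}
For $\zeta\in\Sigma$, put $d_\zeta=\prod_{\zeta'\in\Sigma\setminus\{\zeta\}}(\zeta-\zeta')$. For $\zeta\in\Sigma$ and a point $P$ of $X$ over $\Sigma$, define
\[
t_v(\zeta)=\begin{cases}|d_\zeta|_v&(v\nmid\infty),\\ N^{-3}&(v\mid\infty),\end{cases}
\qquad
\rho_v(P)=\begin{cases}|J_P|_v^2&(v\nmid\infty),\\ 400^{-m}|J_P|_v^2&(v\mid\infty).\end{cases}
\]
All these numbers are at most $1$.

For each $v$, the open discs with centres $\zeta\in\Sigma$ and radii $t_v(\zeta)$ are pairwise disjoint. For finite $v$, this follows from $|d_\zeta|_v\le|\zeta-\zeta'|_v$. For infinite $v$, note that
\[
\frac{k}{\varphi(k)^{5/4}}\le\prod_{p\mid k}\frac{p}{(p-1)^{5/4}}\le2\cdot\frac3{2^{5/4}}<3 .
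\]
Thus the elements of $\Sigma$ have order at most $3N^{5/4}$. Two distinct ones, of orders $k$ and $k'$, are at distance at least $4/(kk')\ge\frac49N^{-5/2}>2N^{-3}$.

Put $\tau_\zeta=\sum_vn_v\log(1/t_v(\zeta))\ge0$. Hadamard's inequality for the Vandermonde determinant gives $\prod_\zeta|d_\zeta|\le N^N$. By the product formula,
\begin{equation}\label{eq:cost}
\sum_{\zeta\in\Sigma}\tau_\zeta\le4N\log N,\qquad\sum_vn_v\log\frac1{\rho_v(P)}=m\log400<6m .
\end{equation}

To the points $P$ of $X$ and $(P,Q)$ of $Z$ over $\zeta\in\Sigma$, we assign the radii
\[
\rho_v(P)\,t_v(\zeta)\qquad\text{and}\qquad\rho_v(P)\,\rho_v(Q)\,t_v(\zeta),
\]
respectively. We check that they are admissible. An inverse branch through $(P,Q)$ is obtained by evaluating those through $P$ and $Q$ at $x$ and $1/x$. For finite $v$, we have $|1/x-1/\zeta|_v=|x-\zeta|_v$ on the disc, and Lemma \ref{lem:radii} (1) applies. For infinite $v$, we have $|1/x-1/\zeta|_v\le2|x-\zeta|_v$ on the disc. Then Lemma \ref{lem:radii} (2) applies, because $N^3>10^9\cdot8^m$ implies $2N^{-3}400^{-m}\le1/(243\cdot5^{5m})$.

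The resulting discs are pairwise disjoint, both in $X_v$ and in $Z_v$. For points over different elements of $\Sigma$, their images under $x$ are disjoint. For different points in one fibre, they give different connected components of the preimage of the smaller disc. By \eqref{eq:cost}, the costs are at most $6m+\tau_\zeta$ on $X$ and $12m+\tau_\zeta$ on $Z$.

\smallskip
\emph{Step 3: an upper bound for $T$.}
Apply Proposition \ref{prop:hodge} to $X$ with the weights $a$ and the function $u_X$. By Lemma \ref{lem:Z}, we can also apply it to $Z$ with the weights $b$ and the function $u_Z$. By \eqref{eq:weights} and \eqref{eq:cost}, the sums $\sum w_i^2\kappa_i$ are at most $N(6m+4\log N)$ and $N(12m+4\log N)$.

By Lemma \ref{lem:test} (4), each mean value on a boundary circle differs from the value at the centre by at most $4N^{-3}$. On each curve, the absolute values of the weights add up to at most $N\nu$, by \eqref{eq:weights} and the Cauchy--Schwarz inequality. Averaging \eqref{eq:key} over $\sigma=\sigma_v$ with the weights $n_v$, we get
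\begin{equation}\label{eq:upper}
T\le\sqrt{2\nu N(6m+4\log N)}+\sqrt{2\nu N(12m+4\log N)}+8\nu N^{-2}.
\end{equation}

\smallskip
\emph{Step 4: a lower bound for $T$.}
Apply Proposition \ref{prop:hodge} to $\PP^1$ and $u_0$. Give each $\zeta\in\Sigma$ the weight $1$ and the radii $t_v(\zeta)$. Give the point $0$ the weight $-N$, the radius $1$ at the finite places, and the radius $1-N^{-3}$ at the infinite places. The discs are pairwise disjoint, and
\[
\sum w_i^2\kappa_i\le4N\log N-N^2\log(1-N^{-3})\le5N\log N .
\]
By Lemma \ref{lem:test} (1), (3) and (4), it follows that
\begin{equation}\label{eq:lower}
T\ge N/\pi-\sqrt{10N\log N}-8N^{-2}.
\end{equation}

\smallskip
\emph{Step 5: the contradiction.}
Combine \eqref{eq:upper} and \eqref{eq:lower}, and divide by $N$. Since $2\nu\le2^m$ and $8(\nu+1)N^{-2}<1$, we obtain
\[
\frac1\pi\le\sqrt{\frac{2^m(6m+4\log N)}{N}}+\sqrt{\frac{2^m(12m+4\log N)}{N}}+\sqrt{\frac{10\log N}{N}}+\frac1N .
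\]
The right-hand side is decreasing for $N\ge N_0$. For $m\ge5$ we have $\log N_0\le2.4\,m$, because $\log160000<12$ and $(\log N_0)/m$ decreases with $m$. Evaluating at $N_0$ gives
\[
\frac1\pi\le\sqrt{0.0156}+\sqrt{0.0216}+\sqrt{0.00075}+\frac1{160000}<0.3 ,
\]
which is false.
\end{proof}

\begin{rem}
The properties of $X$ in Lemma \ref{lem:ram} cannot by themselves give a bound of smaller order than the degree $\nu$. For $d\ge3$, the polynomial $g(t)=t^{d+1}-3t^d+3$ has no critical value in the closed unit disc. Nevertheless, $g(t)-\zeta$ has the root $\zeta$ whenever $\zeta^d=1$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By \cite{MV95}, \cite{KMST25} and Theorem \ref{thm:four}, we only need to consider $m\ge5$. There is an absolute constant $B$ such that $\#\{k\mid\varphi(k)\le y\}\le By$ for all $y>0$; see \cite{Bat72}. Suppose that $\Delta_{mk,m}$ is reducible for $r$ values of $k\ge2$. At least $r/2$ of them satisfy $\varphi(k)>r/(2B)$. By Lemma \ref{lem:criterion} and Theorem \ref{thm:all}, we get $r^2/(4B)\le1000\,m\,2^m$. This proves (1).

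For (2), note that $\nu(m)$ and $\deg\Delta_{m,m}$ are both asymptotic to $2^{m-1}$. So only $O(\log D)$ of the polynomials $\Delta_{m,m}$ have degree at most $D$. For each $m$, there are $O(D2^{-m})$ values of $k\ge2$ with $\nu(m)\varphi(k)\le D$. We use (1) when $2^m\le D^{2/3}(\log D)^{-1/3}$, and this last estimate otherwise. Both sums over $m$ are $O((D\log D)^{1/3})$.
\end{proof}

\end{document}
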